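\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\kr}[1]{\lVert #1\rVert_{KR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ccV}{\widehat V}
\newcommand{\ceV}{\overline V}
\newcommand{\PV}{\mathcal P(V)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of the Persuasion Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dworczak and Kolotilin's duality theorem for Bayesian persuasion on a compact metric state space. One separation argument in $\R^n$ yields primal attainment, the absence of a duality gap, and the characterization of dual attainment. One explicit price reduction then yields strong duality for Lipschitz objectives. The proof needs no optimal transport plan, no disintegration, and no infinite-dimensional duality theorem.

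The same price reduction, carried out in the space of moments, gives a short proof of their duality theorem for multi-dimensional moment persuasion.
\end{abstract}

\section{Introduction}

Since \citet{KG}, the value of a persuasion problem has been read off the concave closure of the Sender's objective. Duality adds a certificate of optimality in the form of prices for states (\citealp{Kol}; \citealp{DM}). \citet{DK}, henceforth DK, prove that such a certificate exists on every compact metric state space if the objective is Lipschitz. For upper semi-continuous objectives, they show that there is no duality gap, and that a certificate exists exactly when the concave closure has bounded steepness at the prior.

The hardest step in DK's proof is that the concave closure of a Lipschitz function is Lipschitz. They establish it by perturbing posteriors, using an optimal transport plan and three disintegrations. They then close the duality gap for Lipschitz objectives with the Fenchel--Moreau theorem in a normed space of measures, which requires knowing the dual of that space. An approximation extends this to semi-continuous objectives. Finally, the duality theorem of \citet{Gale} supplies optimal prices.

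In this paper, we prove the same results from two short lemmas about prices (Section~\ref{s:duality}). The first produces a feasible price function with a given cost and a given Lipschitz bound $L$. With $L$ fixed, it characterizes dual attainment. With $L\to\infty$, it closes the duality gap and produces an optimal signal. The second says that, for an $L$-Lipschitz objective, every feasible price function can be lowered to a feasible $L$-Lipschitz one. The concave closure is then an infimum of $L$-Lipschitz functions, so the step with which DK begin becomes a consequence of duality. A variant of the second lemma handles moment persuasion (Section~\ref{s:moment}).

The theorems are DK's, and we number them as in the arXiv version of their paper. The two techniques are also known. The first lemma is a minimax argument of the kind found in \citet{Fan} and \citet{FGH}. The second uses the classical infimal convolution with the metric, which \citet{BBP} apply in a closely related way to weak optimal transport. Our contribution is to show that these two steps, taken in this order, suffice. Both are proved in full. Further credits follow the individual results.

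\section{Model}\label{s:model}

The states form a compact metric space $(\Omega,\rho)$, and $\Delta(\Omega)$ is the set of Borel probability measures on it. Write $\ip f\mu=\int_\Omega f\df\mu$. The Kantorovich--Rubinstein distance between beliefs is
\begin{equation}\label{e:KR}
\kr{\mu-\eta}:=\sup\{\ip f\mu-\ip f\eta:\ f:\Omega\to\R\text{ is $1$-Lipschitz}\}.
\end{equation}
Thus, if $p$ is $L$-Lipschitz on $\Omega$, then $\mu\mapsto\ip p\mu$ is $L$-Lipschitz on $\Delta(\Omega)$.

Besides the Arzel\`a--Ascoli theorem and the strict separation of a compact convex set from a disjoint closed convex set in $\R^n$, Section~\ref{s:duality} uses only the following textbook facts. The distance \eqref{e:KR} metrizes weak convergence. In the weak topology, the probability measures on a compact metric space form a compact metrizable space, the finitely supported ones are dense, and the integral of a bounded upper semi-continuous function is upper semi-continuous in the measure (Theorems 15.11, 15.10, and 15.5 in \citealp{AB}).

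Fix a prior $\mu_0\in\Delta(\Omega)$ and a bounded, upper semi-continuous objective $V:\Delta(\Omega)\to\R$. A distribution of posteriors $\tau\in\Delta(\Delta(\Omega))$ has an average belief $b(\tau):=\int\mu\df\tau(\mu)$, which satisfies
\begin{equation}\label{e:bar}
\ip f{b(\tau)}=\int\ip f\mu\df\tau(\mu)\quad\text{for all continuous }f:\Omega\to\R.
\end{equation}
The integrand is continuous in $\mu$, so $b$ is weakly continuous. The \textit{primal problem} is to
\begin{equation}\label{P}
\text{maximize }\int V\df\tau\quad\text{over $\tau$ with }b(\tau)=\mu_0.\tag{P}
\end{equation}
Its value $\ccV(\mu_0)$ is the \textit{concave closure} of $V$ at $\mu_0$. Taking $\tau=\delta_{\mu_0}$ shows that $\ccV\ge V$.

A \textit{price function} is a Lipschitz function $p:\Omega\to\R$. It is \textit{feasible}, written $p\in\PV$, if $\ip p\mu\ge V(\mu)$ for every $\mu\in\Delta(\Omega)$. The \textit{dual problem} is to
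\begin{equation}\label{D}
\text{minimize the cost }\ip p{\mu_0}\quad\text{over }p\in\PV.\tag{D}
\end{equation}
Its value $\ceV(\mu_0)$ is the \textit{concave envelope} of $V$ at $\mu_0$. It is finite, since it lies between $V(\mu_0)$ and $\sup V$. The set $\PV$ does not depend on the prior.

\section{Duality}\label{s:duality}

Our goal is \textit{strong duality}: both problems have solutions, and their values agree. We begin with the two results that need no further assumption on $V$.

\begin{theorem}[Weak duality]\label{t:weak}
Every $p\in\PV$ satisfies $\ccV(\mu)\le\ip p\mu$ for all $\mu\in\Delta(\Omega)$. Hence $\ccV\le\ceV$.
\end{theorem}
\begin{proof}
Integrate $V(\mu)\le\ip p\mu$ against any $\tau$. By \eqref{e:bar}, $\int V\df\tau\le\ip p{b(\tau)}$.
\end{proof}

\begin{theorem}[No duality gap and primal attainment]\label{t:gap}
Problem \eqref{P} has a solution, and $\ccV(\mu_0)=\ceV(\mu_0)$.
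\end{theorem}
\begin{proof}
See Appendix~\ref{a:gap}.
\end{proof}

The idea is that the $L$-Lipschitz price functions of a given cost form a compact set. If none is feasible, finitely many beliefs rule them all out. Some mixture of these beliefs then earns more than that cost, even after paying $L$ per unit of distance between its average and the prior. As $L$ grows, the penalty enforces Bayes plausibility.

Compact sets of Lipschitz prices are used by \citet{DiK} in their simple proof of duality for one-dimensional moment persuasion; see also \citet{KW}. Here they serve for an arbitrary upper semi-continuous objective, for which no optimal price need exist.\footnote{\citet{YY} use convex duality and minimax arguments for the wider class of problems constrained by an integral stochastic order.}

\begin{cor}[Complementary slackness]\label{c:cs}
Let $b(\tau)=\mu_0$ and $p\in\PV$. Then $\tau$ and $p$ are both optimal if and only if $V(\mu)=\ip p\mu$ on $\supp(\tau)$.
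\end{cor}
\begin{proof}
By Theorem~\ref{t:gap}, both are optimal exactly when $\int(\ip p\mu-V(\mu))\df\tau(\mu)=0$. The integrand is non-negative and lower semi-continuous. The set where it is positive is therefore open, and is $\tau$-null exactly when it misses $\supp(\tau)$.
\end{proof}

A price function $p$ is a \textit{supergradient} of $\ccV$ at $\mu_0$ if $\ccV(\mu)\le\ip p\mu$ for all $\mu$, with equality at $\mu_0$. When one exists, $\ccV$ is \textit{superdifferentiable} at $\mu_0$. In the terminology of \citet{Gale}, $\ccV$ has \textit{bounded steepness} at $\mu_0$ if, for some $L\ge0$,
\begin{equation}\label{e:steep}
\ccV(\mu)\le\ccV(\mu_0)+L\kr{\mu-\mu_0}\quad\text{for all }\mu\in\Delta(\Omega).
\end{equation}

\begin{theorem}[Dual attainment]\label{t:dual}
Each of these properties implies the other two:
\begin{enumerate}
\item the infimum in \eqref{D} is attained;
\item $\ccV$ has a supergradient at $\mu_0$;
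\item the steepness of $\ccV$ at $\mu_0$ is bounded.
\end{enumerate}
The solutions to \eqref{D} are exactly the supergradients at $\mu_0$. Under \eqref{e:steep}, one of them is $L$-Lipschitz.
\end{theorem}
\begin{proof}
See Appendix~\ref{a:dual}.
\end{proof}

The substantive implication is from the third property to the first. It is the argument behind Theorem~\ref{t:gap} with $L$ held fixed. Because that argument searches among functions on $\Omega$, there is no abstract linear functional to be represented afterwards.

\begin{theorem}[Lipschitz preservation]\label{t:lip}
If $V$ is $L$-Lipschitz on $\Delta(\Omega)$, so is $\ccV$. In particular, \eqref{e:steep} holds at every prior.
\end{theorem}
\begin{proof}
See Appendix~\ref{a:lip}.
\end{proof}

Theorems~\ref{t:gap}, \ref{t:dual}, and \ref{t:lip} together give the main result.

\begin{cor}[Strong duality]\label{c:strong}
If $V$ is $L$-Lipschitz, then, at every prior, \eqref{P} has a solution, \eqref{D} has an $L$-Lipschitz solution, and the two values are equal.
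\end{cor}

For intuition, view states as inputs and beliefs as production processes, as DK do. Prices are feasible when no process makes a profit. Now let the producer obtain input $\omega$ by buying $\omega'$ and converting it at cost $L\rho(\omega,\omega')$. Effective prices fall and become $L$-Lipschitz. Still no process makes a profit, because converting inputs raises an $L$-Lipschitz revenue by no more than it costs.

The closest precedent we know is Section~5 of \citet{BBP}, where dual potentials are made $L$-Lipschitz for a weak transport cost that is $L$-Lipschitz in its measure argument. Their duality theorem concerns convex costs, which correspond to concave objectives. To use that Lipschitz restriction for $\ccV$, one would already need Theorem~\ref{t:lip}. The price reduction itself, however, needs no concavity, so we apply it directly to $V$.\footnote{\citet{BPRS} prove dual attainment for weak transport under much weaker regularity, including for non-convex costs. Their general theorem provides integrable potentials, whereas \eqref{D} asks for Lipschitz ones.}

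\section{Moment persuasion}\label{s:moment}

This section is not needed for the results above. It shows that the price reduction also shortens DK's passage from prices for states to prices for moments.

\subsection{Formulation}

Let $\Omega=\supp(\mu_0)$ be a compact subset of $\R^N$ with the Euclidean norm $|\cdot|$, and let $X$ be its convex hull.\footnote{DK likewise reduce the state space to the support of the prior, and use this at the same step of the proof. Off the support, an optimal price can be raised at no cost.} Write $m(\mu)=\int\omega\df\mu(\omega)$, and let $V(\mu)=v(m(\mu))$ for an $L$-Lipschitz $v:X\to\R$. Linear test functions in \eqref{e:KR} give $|m(\mu)-m(\eta)|\le\kr{\mu-\eta}$. So $V$ is $L$-Lipschitz, and Corollary~\ref{c:strong} applies.

Let $\Pi(\mu_0)$ be the set of distributions $\pi$ of pairs $(x,\omega)\in X\times\Omega$ under which $\omega$ has law $\mu_0$ and $\mathbb E_\pi[\omega\mid x]=x$. Call $\pi\in\Pi(\mu_0)$ \textit{optimal} if it maximizes $\int v(x)\df\pi$ over this set.

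\subsection{Prices for moments}

\begin{theorem}\label{t:moment}
Every solution $p$ to \eqref{D} extends to a function $\bar p:X\to\R$ that satisfies both of the following conditions for every optimal $\pi$.
\begin{enumerate}
\item $\bar p$ is an $L$-Lipschitz convex majorant of $v$, and $\int v(x)\df\pi=\ip{\bar p}{\mu_0}$.
\item For some measurable $q:X\to\R^N$ with $|q|\le L$,
\begin{equation}\label{e:pbar}
\bar p(y)=\sup_{x\in X}\{v(x)+q(x)\cdot(y-x)\}\quad\text{for all }y\in X,
\end{equation}
and $\bar p(\omega)=v(x)+q(x)\cdot(\omega-x)$ holds $\pi$-almost surely.
\end{enumerate}
Conversely, even if $v$ is only bounded and measurable, any $\pi\in\Pi(\mu_0)$ that satisfies either condition with some $\bar p$ is optimal.
\end{theorem}
\begin{proof}
See Appendix~\ref{a:moment}.
\end{proof}

DK start from the convex roof of $p$, the least cost of a belief with mean exactly $y$. The roof can be discontinuous, and most of their proof goes into finding hyperplanes of bounded slope below it. We allow the mean to miss $y$ at a charge of $L$ per unit of distance. The resulting function is convex and $L$-Lipschitz on all of $\R^N$, so any measurable choice of subgradients can serve as $q$. Convexification combined with infimal convolution is familiar from barycentric transport (\citealp{GRST}; see also \citealp{Pra}).

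\section{Concluding remarks}

\paragraph{Prices with a Lipschitz bound.} The proof also identifies the cost of restricting the slope of prices. For any bounded upper semi-continuous $V$ and any $L\ge0$,
\[
\min\{\ip p{\mu_0}:\ p\in\PV\text{ is $L$-Lipschitz}\}=\sup_{\mu\in\Delta(\Omega)}\{\ccV(\mu)-L\kr{\mu-\mu_0}\}.
\]
Theorem~\ref{t:weak} shows that no such price costs less than the right-hand side, and Lemma~\ref{l:exist} below gives one that costs exactly that much.

\paragraph{What the original proof adds.} DK's argument turns a signal for one prior into a nearby signal for another. Ours compares the two values without constructing that signal. We have also not revisited their results on the structure of optimal signals, which build on Theorem~\ref{t:moment}.

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem \ref{t:gap}}\label{a:gap}

Theorems~\ref{t:gap} and \ref{t:dual} both rest on the following lemma.

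\begin{lemma}\label{l:exist}
Let $c\in\R$ and $L\ge0$. If $\int V\df\tau\le c+L\kr{b(\tau)-\mu_0}$ for every $\tau\in\Delta(\Delta(\Omega))$, then some $L$-Lipschitz $p\in\PV$ has $\ip p{\mu_0}=c$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $L$-Lipschitz functions $p$ with $\ip p{\mu_0}=c$. It is non-empty, convex, and closed in the supremum norm. Its members satisfy $|p-c|\le L\diam(\Omega)$, so it is compact by the Arzel\`a--Ascoli theorem. It consists of the functions $c+L(f-\ip f{\mu_0})$ with $f$ $1$-Lipschitz, so \eqref{e:KR} gives
\begin{equation}\label{e:support}
\max_{p\in K}\ip p\mu=c+L\kr{\mu-\mu_0}\quad\text{for all }\mu\in\Delta(\Omega).
\end{equation}

Suppose that no member of $K$ is feasible. Then the open sets $\{p:\ip p\mu<V(\mu)\}$, indexed by $\mu\in\Delta(\Omega)$, cover $K$. Take a finite subcover, indexed by $\mu_1,\dots,\mu_n$. The compact convex set
\[
Z:=\bigl\{\bigl(\ip p{\mu_i}-V(\mu_i)\bigr)_{i=1}^n:\ p\in K\bigr\}\subset\R^n
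\]
then misses the orthant $\R^n_+$. Hence some $a\in\R^n\setminus\{0\}$ satisfies $\max_{z\in Z}a\cdot z<\inf_{y\in\R^n_+}a\cdot y$. The infimum is finite, so $a\ge0$ and the infimum is $0$. Scale $a$ so that $\sum_ia_i=1$, and put $\tau=\sum_ia_i\delta_{\mu_i}$. By \eqref{e:support}, the inequality $\max_{z\in Z}a\cdot z<0$ reads
\[
c+L\kr{b(\tau)-\mu_0}<\int V\df\tau,
\]
contrary to the hypothesis.
\end{proof}

For $k=1,2,\dots$, no feasible price function costs $\ceV(\mu_0)-1/k$. By Lemma~\ref{l:exist} with $L=k$, there is therefore a $\tau_k$ with
\[
\int V\df\tau_k>\ceV(\mu_0)-\frac1k+k\kr{b(\tau_k)-\mu_0}.
\]
Since $V$ is bounded, $b(\tau_k)\to\mu_0$. Pass to a subsequence along which $\tau_k$ converges weakly to some $\tau$. Then $b(\tau)=\mu_0$ by continuity of $b$, and upper semi-continuity of $V$ gives
\[
\ccV(\mu_0)\ge\int V\df\tau\ge\limsup_k\int V\df\tau_k\ge\ceV(\mu_0).
\]
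By Theorem~\ref{t:weak}, equality holds throughout. \qed

\subsection{Proof of Theorem \ref{t:dual}}\label{a:dual}

By Theorem~\ref{t:weak} and $V\le\ccV$, a price function $p$ is feasible exactly when $\ccV(\mu)\le\ip p\mu$ for all $\mu$. By Theorem~\ref{t:gap}, it is then optimal exactly when equality holds at $\mu_0$. So the solutions to \eqref{D} are the supergradients, and properties 1 and 2 are equivalent.

An $L$-Lipschitz supergradient $p$ gives
\[
\ccV(\mu)-\ccV(\mu_0)\le\ip p\mu-\ip p{\mu_0}\le L\kr{\mu-\mu_0},
\]
which is \eqref{e:steep}. Conversely, since $\int V\df\tau\le\ccV(b(\tau))$, condition \eqref{e:steep} implies the hypothesis of Lemma~\ref{l:exist} with $c=\ccV(\mu_0)$. The lemma gives a feasible $L$-Lipschitz price function of cost $\ccV(\mu_0)$, which is optimal by Theorem~\ref{t:weak}. \qed

\subsection{Proof of Theorem \ref{t:lip}}\label{a:lip}

\begin{lemma}\label{l:cut}
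Let $V$ be $L$-Lipschitz and $p\in\PV$. Then
\[
p_L(\omega):=\min_{\omega'\in\Omega}\{p(\omega')+L\rho(\omega,\omega')\}
\]
is $L$-Lipschitz, satisfies $p_L\le p$, and belongs to $\PV$.
\end{lemma}

\begin{proof}
The function $p_L$ is a minimum of $L$-Lipschitz functions, and the choice $\omega'=\omega$ gives $p_L\le p$. Both sides of the required inequality $\ip{p_L}\mu\ge V(\mu)$ are continuous in $\mu$, so it suffices to consider a finitely supported belief $\mu=\sum_ia_i\delta_{\omega_i}$. Let $\omega_i'$ attain the minimum defining $p_L(\omega_i)$, and put $\mu'=\sum_ia_i\delta_{\omega_i'}$. Directly from \eqref{e:KR}, $\kr{\mu-\mu'}\le\sum_ia_i\rho(\omega_i,\omega_i')$. Hence
\[
\ip{p_L}\mu=\ip p{\mu'}+L\sum_ia_i\rho(\omega_i,\omega_i')\ge V(\mu')+L\kr{\mu-\mu'}\ge V(\mu).\qedhere
\]
\end{proof}

Theorem~\ref{t:gap} holds at every prior. Together with Lemma~\ref{l:cut}, it gives
\[
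\ccV(\mu)=\inf\{\ip p\mu:\ p\in\PV\text{ is $L$-Lipschitz}\}\quad\text{for all }\mu\in\Delta(\Omega).
\]
Thus $\ccV$ is a real-valued infimum of $L$-Lipschitz functions of $\mu$, and so is $L$-Lipschitz. \qed

\subsection{Proof of Theorem \ref{t:moment}}\label{a:moment}

\textit{The extension.} For $y\in\R^N$, let
\[
g(y):=\inf_{\mu\in\Delta(\Omega)}\{\ip p\mu+L|y-m(\mu)|\}.
\]
The expression in braces is bounded below, jointly convex in $(y,\mu)$, and $L$-Lipschitz in $y$. So $g$ is finite, convex, and $L$-Lipschitz. Taking $\mu=\delta_\omega$ gives $g\le p$ on $\Omega$. Also $g\ge v$ on $X$, because for $y\in X$,
\[
\ip p\mu+L|y-m(\mu)|\ge v(m(\mu))+L|y-m(\mu)|\ge v(y).
\]

The subdifferential of $g$ has a closed graph and non-empty values in the closed ball of radius $L$. Any such correspondence has a Borel selection (Theorems 18.20 and 18.13 in \citealp{AB}). Let $q$ be one, and define $\bar p$ by \eqref{e:pbar}. Taking $x=y$ gives $\bar p\ge v$. Moreover $\bar p\le g$, since
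\[
v(x)+q(x)\cdot(y-x)\le g(x)+q(x)\cdot(y-x)\le g(y).
\]
As a supremum of $L$-Lipschitz affine functions, $\bar p$ is convex and $L$-Lipschitz. By Jensen's inequality, $\ip{\bar p}\mu\ge\bar p(m(\mu))\ge V(\mu)$. So the restriction of $\bar p$ to $\Omega$ is feasible and lies below the optimal price $p$, which forces $\bar p=p$ $\mu_0$-almost surely. By continuity, $\bar p=p$ on $\supp(\mu_0)=\Omega$.

\medskip\noindent
\textit{Necessity.} For every $\pi'\in\Pi(\mu_0)$, the martingale property and \eqref{e:pbar} give
\begin{equation}\label{e:mweak}
\int v(x)\df\pi'=\int\bigl(v(x)+q(x)\cdot(\omega-x)\bigr)\df\pi'\le\int\bar p(\omega)\df\pi'=\ip{\bar p}{\mu_0}.
\end{equation}
This bound is attained. Indeed, draw $\mu$ from a solution $\tau$ to \eqref{P}, draw $\omega$ from $\mu$, and set $x=m(\mu)$. The law of $(x,\omega)$ is in $\Pi(\mu_0)$, and its value is $\int V\df\tau=\ip p{\mu_0}$ by Theorem~\ref{t:gap}. So every optimal $\pi$ gives equality in \eqref{e:mweak}, which completes condition 1. The two middle integrands are ordered pointwise, so they agree $\pi$-almost surely, which completes condition 2.

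\medskip\noindent
\textit{Sufficiency.} Let $v$ be bounded and measurable, and let $\pi'\in\Pi(\mu_0)$. Under condition 1, the conditional Jensen inequality gives
\[
\int v(x)\df\pi'\le\int\bar p(x)\df\pi'\le\ip{\bar p}{\mu_0}=\int v(x)\df\pi.
\]
Under condition 2, $\bar p$ is Lipschitz by \eqref{e:pbar}, and \eqref{e:mweak} holds for every $\pi'$, with equality for $\pi$. In both cases, $\pi$ is optimal. \qed

\end{document}
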